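\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}

\begin{document}

\title[Signs of alternating sums]{Signs of alternating sums of Virasoro characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Mukhin wrote triple and quintuple products divided by $(q^n;q^n)_\infty$ as alternating sums of Virasoro characters, and conjectured that their coefficients keep one sign in each residue class modulo $n$. We show that this is always true from some point on, that it is false in general, and we determine exactly when it is true. In particular, $(q;q)_\infty/(q^n;q^n)_\infty$ has this property if and only if $n$ has at most one prime factor other than $3$.
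\end{abstract}

\maketitle

\section{Introduction}
Characters have non-negative coefficients, so an expansion of an infinite product in characters carries information about signs. Mukhin \cite{M} found such expansions for two families of products. Let $0<i<M/2$ be coprime integers, and set
\begin{align*}
T_{M,i}(q)&=(q^i,q^{M-i},q^M;q^M)_\infty, && 2\nmid M,\\
Q_{M,i}(q)&=(q^i,q^{M-i},q^M;q^M)_\infty(q^{M-2i},q^{M+2i};q^{2M})_\infty, && 3\nmid M.
\end{align*}
Here $(u_1,\dots,u_k;v)_\infty=\prod_{j\ge0}\prod_\nu(1-u_\nu v^j)$. The two families are
\begin{equation}\label{phi}
\phi(q)=\sum_{j\ge0}\phi_jq^j=\frac{T_{M,i}(q^B)}{(q^n;q^n)_\infty}
\qquad\text{or}\qquad \frac{Q_{M,i}(q^B)}{(q^n;q^n)_\infty},
\end{equation}
where $B,n$ are coprime positive integers. We call $\phi$ \emph{coherent} if $\phi_j\phi_k\ge0$ whenever $j\equiv k\pmod n$.

\medskip
{\bf Question.} For which $M,i,B,n$ is the series \eqref{phi} coherent?
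\medskip

Note that $T_{3,1}=Q_{4,1}=(q;q)_\infty$. The closest earlier results are the following.
\begin{itemize}
\item Andrews \cite{A} proved that $(q;q)_\infty/(q^n;q^n)_\infty$ is coherent for prime $n$.
\item Mukhin \cite[Theorems 3.5, 3.12]{M} treated triple products when all odd prime factors of $n$ divide $M$, or when $n$ is prime and $B$ is odd. He treated quintuple products under a similar divisibility assumption. He conjectured that no assumption is needed in either family \cite[Conjectures 3.4, 3.11]{M}.
\item Wang \cite{W} found the signs of the large coefficients of $(q;q)_\infty/(q^n;q^n)_\infty$ for $n\le25$.
\item Huang, Huber, McLaughlin, Wang, Xu and Ye \cite{H} found the signs for $(q^B;q^B)_\infty/(q^n;q^n)_\infty$ with $n>3$ prime.
\end{itemize}

We answer the question for all parameters in both families. Each residue class has an eventual sign, given by an explicit cosine sum (Theorem \ref{event}). The series is coherent if and only if every class begins with its eventual sign (Theorem \ref{main}). This is a finite test which does not involve $B$.

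For triple products we solve the test in closed form (Theorem \ref{triple}). Let $\omega$ be the number of primes which divide $n$ but not $M$. Then $\phi$ is always coherent for $\omega\le1$ and never coherent for $\omega\ge3$, while for $\omega=2$ the answer is given by explicit inequalities. For quintuple products coherence can fail even for prime $n$ (Theorem \ref{quint}). In particular, both conjectures of \cite{M} are false.

As in \cite{M}, the basic source of positivity is the Rocha-Caridi formula. The additional point is that one residue class can be expanded in the characters of several minimal series with the same product $pp'$, and we choose the series separately for each class. For quintuple products we also need two inequalities which do not come from characters, see Lemmas \ref{pos} and \ref{mixed}.

Section \ref{mm} introduces the sums of characters that we use. The results are stated in Section \ref{res} and proved in Section \ref{proofs}.

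\section{Minimal models}\label{mm}
We write $(q)_\infty=(q;q)_\infty$. For a series $F$ in real powers of $q$, we write $F\ge0$ if its coefficients are non-negative. For $L>0$ set
\[
K_L(\rho,\si)=\frac1{(q)_\infty}\sum_{j\in\Z}\Big(q^{L(2j+\rho-\si)^2/4}-q^{L(2j+\rho+\si)^2/4}\Big).
\]
Let $p,p'>1$ be coprime, $0<r<p$ and $0<s<p'$. The formula of Rocha-Caridi \cite{RC} for the character of the $(r,s)$ module of the $(p,p')$ minimal series reads
\begin{equation}\label{RC}
K_{pp'}(r/p,s/p')=q^{(p-p')^2/(4pp')}\chi^{(p,p')}_{r,s}(q)\ge0.
\end{equation}

More generally, set
\begin{equation}\label{S}
S_L(\rho,\si;\al_1,\dots,\al_k)=\frac1{(q)_\infty}\sum\ep_0\,q^{Lt^2/4},\qquad
t=2j+\rho-\ep_0\si+\sum_{\nu=1}^k\ep_\nu\al_\nu,
\end{equation}
summed over $j\in\Z$ and $\ep_0,\dots,\ep_k=\pm1$. We often drop the index $L$. For every $J\subset\{1,\dots,k\}$ we have
\begin{equation}\label{split}
S=\sum_{\ep_1,\dots,\ep_k}K\Big(\rho+\sum_{\nu\in J}\ep_\nu\al_\nu,\ \si+\sum_{\nu\notin J}\ep_\nu\al_\nu\Big).
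\end{equation}
The series $S$ is symmetric in $\rho,\si$ and odd in each of them. It is even in each $\al_\nu$ and has period $2$ in all arguments. It is unchanged if $1$ is added to two arguments. Hence it is unchanged by the \emph{mirror map} $(\rho,\si)\mapsto(1-\rho,1-\si)$. For a positive integer $h$ we have $S_{hL}(q)=S_L(q^h)(q^h;q^h)_\infty/(q)_\infty$, so
\begin{equation}\label{scale}
S_L\ge0\quad\Longrightarrow\quad S_{hL}\ge0.
\end{equation}

A \emph{configuration of rank $k$} is a tuple $(\rho,\si;\al_1,\dots,\al_k)$ of rational numbers with pairwise coprime denominators, such that $0<\rho,\si<1$ and $0<\al_\nu<1/2$. By coprimality, the numbers $|t|$ in \eqref{S} are then distinct. We use three terms.
\begin{itemize}
\item $L$ is \emph{admissible} if all exponents $Lt^2/4$ are congruent modulo $1$.
\item The configuration is \emph{reversed} if the term with the least $|t|$ has $\ep_0=-1$.
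\item The configuration \emph{splits} if for some $J$ all arguments in \eqref{split} lie in $(0,1)$.
\end{itemize}

\section{Main results}\label{res}
Set $(e,\xi,G,D)=(2,M-2i,M,8M)$ for triple products, and $(e,\xi,G,D)=(3,M-6i,2M,24M)$ for quintuple products. Put $\ep(x)=\pm1$ if $x\equiv\pm\xi$ modulo $4$ in the first case and modulo $3$ in the second. Otherwise put $\ep(x)=0$. The triple and quintuple product identities give
\begin{equation}\label{theta}
\phi(q)=\frac1{(q^n;q^n)_\infty}\sum_{x\equiv\xi\ (\mathrm{mod}\ G)}\ep(x)\,q^{B(x^2-\xi^2)/D}.
\end{equation}

We divide the integers $x\equiv\xi\pmod G$ with $\ep(x)\ne0$ into \emph{blocks} according to the residue of $x^2$ modulo $Dn$. The part $\phi_X$ of \eqref{theta} coming from a block $X$ is supported on one residue class modulo $n$. Different blocks give different classes, and $\phi_j=0$ in the remaining classes.

Let $x_X$ be the element of $X$ of least absolute value. It is unique since $G\nmid2\xi$. Let $P$ be the least period of the function equal to $\ep$ on $X$ and to $0$ elsewhere. Define
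\[
a(X)=\sum_{x\in X,\ 0\le x<P}\ep(x)\cos(2\pi x/P).
\]

\begin{theorem}\label{event}
For every block $X$ we have $a(X)\ne0$, and $a(X)\phi_j\ge0$ for all large $j$ in the residue class of $X$. In particular, $\phi_j\phi_{j+n}\ge0$ for all large $j$.
\end{theorem}

\begin{theorem}\label{main}
The series \eqref{phi} is coherent if and only if $\ep(x_X)\,a(X)>0$ for every block $X$. In particular, coherence does not depend on $B$.
\end{theorem}

These theorems are proved in Sections \ref{pf event} and \ref{pf main}.

When $n$ and $M$ are coprime, we define the integer $\iota$ by $0<\iota<M/2$ and $n\iota\equiv\pm i\pmod M$. We write $\|x\|$ for the distance from $x$ to $\Z$.

\subsection{Triple products}
Let $\mu(k)$ be the smallest of the odd prime powers in the factorization of $k$ into powers of distinct primes.

\begin{theorem}\label{triple}
Let $\phi=T_{M,i}(q^B)/(q^n;q^n)_\infty$, and let $\omega$ be the number of primes dividing $n$ but not $M$.
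\begin{enumerate}
\item If $\omega\le1$, then $\phi$ is coherent.
\item If $\omega\ge3$, then $\phi$ is not coherent.
\item If $\omega=2$, then $\phi$ is coherent if and only if $\gcd(n,M)=1$ and
\[
\Big\|\frac{u\iota}M\Big\|>\frac12-\frac1{2\mu(n/u^2)}
\]
for every odd $u\ge1$ such that $n/u^2$ is an integer with two distinct prime factors.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{pf triple}. For $M=3$ the inequality in (3) has $1/3$ on the left and at least $2/5$ on the right. This gives the exact range of the theorem of Andrews.

\begin{cor}
For coprime $B,n$, the series $(q^B;q^B)_\infty/(q^n;q^n)_\infty$ is coherent if and only if $n$ has at most one prime factor other than $3$.
\end{cor}

\begin{rem}
In \cite{A,M} the property of having the same sign is written as $\phi_j\phi_{j+n}\ge0$. As Wang \cite{W} points out, Andrews in fact proves coherence. The conjectures of \cite{M} fail in the weaker form too. The terms of $(q;q)_\infty$ with exponent $5$ modulo $10$ are $q^5-q^{15}-q^{35}+q^{145}+\cdots$. So for $(q;q)_\infty/(q^{10};q^{10})_\infty$, which belongs to both families,
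\[
\phi_{65}=11-7-3=1,\qquad \phi_{75}=15-11-5=-1.
\]
The two forms differ only if every change of sign passes through a zero coefficient. Such zeros occur: for $(q;q)_\infty/(q^{14};q^{14})_\infty$ we have $(\phi_{413},\phi_{427},\phi_{441})=(32,0,-61)$. We do not classify them.
\end{rem}

\subsection{Quintuple products}
Theorem \ref{main} decides every case. We record two closed forms of its test.

\begin{theorem}\label{quint}
Let $\phi=Q_{M,i}(q^B)/(q^n;q^n)_\infty$.
\begin{enumerate}
\item If $n$ has two distinct prime factors not dividing $6M$, then $\phi$ is not coherent.
\item Let $n$ be a prime not dividing $6M$. Then $\phi$ is coherent if and only if no fraction $b/n$ with $b\in\Z$ and $1/6<b/n<1/3$ lies between $\iota/M$ and $1/4$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{pf quint}. For example, $Q_{8,3}(q)/(q^5;q^5)_\infty$ has $\phi_{32}=-1$ and $\phi_{37}=1$.

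\begin{rem}
The series \eqref{phi} cover both conjectures of \cite{M}. The series $\phi_{a',B,c,n}$ of that paper has numerator $T_{a',(a'-c)/2}(q^B)$. The series $\psi_{a',B,c,n}$ has numerator $Q_{2a',c}(q^B)$ for odd $c$, and $Q_{a',c/2}(q^{2B})$ for even $c$. If $c$ and $n$ are both even, one replaces $q^2$ by $q$.
\end{rem}

\section{Proofs}\label{proofs}

\subsection{The configuration of a block}\label{blocks}
For a prime $\ell$, let $N_\ell$ be the largest power of $\ell$ dividing $N$. Call $\ell$ \emph{bound} if it is an odd divisor of $M$, or if $\ell=2$ and $4\mid M$. There is at least one bound prime. Call $\ell$ \emph{free} if it is not bound and $\ell\ne e$. For a configuration we write $\rho=r/R$ and $\al_\nu=b_\nu/m_\nu$ in lowest terms.

\begin{lem}\label{conf}
For each block $X$ there is a configuration for which $L=BP^2/(Dn)$ is admissible and, with the same sign in both formulae,
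\[
\phi_X(q)=\pm q^{-B\xi^2/D}S_L(q^n),\qquad
a(X)=\pm2^{k+1}\sin\pi\rho\,\sin\pi\si\prod_{\nu}\cos\pi\al_\nu.
\]
Here $R=en_e$, and the $m_\nu\ge3$ are powers of free primes. Moreover:
\begin{enumerate}
\item[(a)] All configurations with the same $\si,R,m_1,\dots,m_k$ come from blocks, subject to one condition: if $Rm_1\cdots m_k$ is odd, then $r+\sum b_\nu$ must keep its parity.
\item[(b)] If $m_\nu$ is an odd prime, then $b_\nu=0$ is also allowed in (a). This means that $\al_\nu$ is deleted.
\item[(c)] If $m_\nu$ is odd, then some block has a configuration of rank $k-1$ with denominators $R$ and $m_\lambda$, $\lambda\ne\nu$, and possibly with another $\si$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x_0\in X$. By the Chinese remainder theorem, $X$ is given by one condition modulo a power $P_\ell$ of each prime $\ell$.

For $\ell=e$ the condition is $x\equiv\pm x_0\pmod{P_e}$, where $P_2=4n_2$ or $P_3=3n_3$. The sign in it equals $\ep(x)\ep(x_0)$.

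For a bound prime it is $x\equiv x_0\pmod{P_\ell}$ with $P_\ell=G_\ell n_\ell$. Indeed, $\ell\nmid\xi$ if $\ell$ is odd, and $\xi\equiv2\pmod4$ if $\ell=2$. In both cases $2x_0/P_\ell\notin\Z$.

For a free prime it is just $x^2\equiv x_0^2\pmod{D_\ell n_\ell}$; for $\ell=2$ this implies $x\equiv\xi\pmod{G_2}$. The solutions of such a congruence are $x\equiv\pm x_0\pmod{P_\ell}$, where $P_\ell$ is the least period of the solution set. Call $\ell$ \emph{active} if $2x_0/P_\ell\notin\Z$. The denominator $m$ of this fraction is then at least $3$, since $P_\ell$ is the least period. For odd $\ell$ and $u=(x_0)_\ell$ we have
\begin{equation}\label{local}
P_\ell=n_\ell/u,\qquad m=n_\ell/u^2\qquad\text{if } u^2<n_\ell.
\end{equation}
If $u^2\ge n_\ell$, then $\ell$ is not active, and $P_\ell$ is the least power of $\ell$ with $P_\ell^2\ge n_\ell$.

Thus $P=\prod P_\ell$. Let $t_\ell$ be the primary components of $2x_0/P$ in the group $\Q/2\Z$. Let $\si'$ be the sum of the $t_\ell$ over the bound and the inactive free primes, so that $\si'\notin\Z$. As $x$ runs over $X$, the number $t=2x/P$ runs over the classes $\pm t_e+\si'+\sum_{\ell\ \text{active}}\pm t_\ell$ modulo $2$. This gives both formulae with the arguments $(t_e,\si';(t_\ell))$. We bring the arguments into the required ranges by the symmetries of $S$, adding $1$ to the first argument whenever we add $1$ to an active $t_\ell$. The trigonometric product has the same symmetries.

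We may change $x_0$ at one prime at a time. Let $\ell$ be $e$ or an active prime, and multiply $x_0$ by $\ell$-adic units. Then $P$ is unchanged, and $t_\ell$ runs over all elements of the same order. These are all reduced fractions with the given denominator if $\ell=2$, and those with even numerator if $\ell$ is odd. This proves (a). Making $x_0$ divisible by $n_\ell$ makes an odd $\ell$ inactive, which proves (c). If $m=\ell$, this does not change $P_\ell$, which proves (b).
\end{proof}

It follows that $a(X)\ne0$, and that $\ep(x_X)a(X)<0$ exactly when the configuration of $X$ is reversed.

\subsection{Positivity of one summand}
The recurrence in the next proof is modelled on the $q$-binomial recurrences used for partitions with prescribed hook differences in \cite{AB}.

\begin{lem}\label{pos}
Let $(r/p,s/p')$ be a configuration of rank $0$ in lowest terms, and let $L$ be admissible. Then $2L$ is a multiple of $pp'$ and $K_L(r/p,s/p')\ge0$. Consequently $S_L\ge0$ for every configuration which splits and every admissible $L$.
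\end{lem}

\begin{proof}
The four numbers $L(1\pm r/p\pm s/p')$ are differences of exponents, hence integers. So $2L$ is a multiple of $pp'$. If $L$ is a multiple of $pp'$, we use \eqref{RC} and \eqref{scale}. Otherwise $pp'+rp'+sp$ is even, so $p$, $p'$ and $r+s$ are odd. By \eqref{scale} and the symmetries we may assume that $L=pp'/2$, that $p>p'\ge3$, that $r$ is even and that $s$ is odd.

Put $g=p-p'$. Let $\kappa(k)=\pm1$ for $k\equiv\pm r/2\pmod p$, and $\kappa(k)=0$ otherwise. Define a linear map on Laurent polynomials in $z$ by $\Lambda(z^k)=\kappa(k)q^{-gk^2/(2p)}$. For a finite set $I\subset\Z$ and an integer $w\equiv|I|\pmod2$, set
\[
W(w,I)=\Lambda\Big(z^{w/2}\prod_{a\in I}\big((zq^a)^{1/2}+(zq^a)^{-1/2}\big)\Big).
\]
For $a\in I$ we have
\begin{equation}\label{rec}
W(w,I)=q^{a/2}W(w+1,I\setminus\{a\})+q^{-a/2}W(w-1,I\setminus\{a\}).
\end{equation}
Since $\Lambda(f(z))=-\Lambda(f(1/z))=-q^{gp/2}\Lambda(z^pf(q^{-g}/z))$, we also have
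\begin{equation}\label{bdry}
W(0,I)=0\ \text{ if } I=-I,\qquad W(p,I)=0\ \text{ if } I=g-I.
\end{equation}
Finally, $W(w,\emptyset)\ge0$ for even $w$ with $0\le w\le p$.

Call $a\in I$ a \emph{$0$-end} if $-a\notin I$, and a \emph{$1$-end} if $g-a\notin I$. Let $d_\nu$ be the number of $\nu$-ends. A non-empty finite set has an end. Removing a $\nu$-end lowers $d_\nu$ by one and raises $d_{1-\nu}$ by at most one.

Put $\delta_0=w-d_0$ and $\delta_1=p-w-d_1$. Call $(w,I)$ \emph{good} if $0\notin I$, $g/2\in I$, and $\delta_0,\delta_1$ are non-negative and not both zero. Then $d_0\equiv|I|$ and $d_1\equiv|I|-1$ modulo $2$, so $\delta_0$ and $\delta_1$ are even.

For a good pair, either $W(w,I)=0$, or there is a $\nu$ with $d_\nu>0$ and $\delta_{1-\nu}\ge2$. Indeed, choose $\nu$ with $\delta_{1-\nu}\ge2$, and suppose that $d_\nu=0$. If $\delta_\nu=0$, then \eqref{bdry} applies. If $\delta_\nu>0$, we replace $\nu$ by $1-\nu$. For such a $\nu$ and any $\nu$-end $a\ne g/2$, both pairs on the right of \eqref{rec} are good.

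We must avoid removing $g/2$. The set $O=g/2+g\Z$ is stable under $a\mapsto-a$ and $a\mapsto g-a$. Suppose that $I\cap O$ is an initial segment of the sequence $g/2,-g/2,3g/2,-3g/2,\dots$, and that $|I\cap O|>|I\setminus O|+1$. The only end in $O$ is the last term of the segment, and its type alternates with the length. Apply \eqref{rec} repeatedly as above, taking $a\notin O$ whenever possible. As long as $I\setminus O$ is non-empty it contains an end, so two consecutive removals are never both in $O$. Hence $I\setminus O$ is exhausted before the segment shrinks to one term. So every branch stops at a zero, or at $W(w,\{g/2\})$ with $1\le w\le p$. The latter is non-negative by \eqref{rec} and \eqref{bdry}. Thus $W(w,I)\ge0$ for such good pairs.

For large $N$ take $I_N=\{a:|a|\le N\}\cup\{a\in O:|a|\le N^2\}$. The set $I_N\setminus\{0\}$ has $d_0=0$ and $d_1=g+1$. For $w=s\pm1$ this gives $\delta_0=s\pm1\ge0$ and $\delta_1=p'-s-1\mp1\ge0$, with sum $p'-1>0$. So \eqref{rec} with $a=0$ yields $W(s,I_N)\ge0$. Up to a power of $q$, this series equals $\Lambda(z^{(s-1)/2}f_N)$, where
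\[
f_N=(1+z)\prod_{0<a\in I_N}(1+zq^a)(1+q^a/z).
\]
The coefficient of $z^j$ in $f_N$ is divisible by $q^{j(j-1)/2}$. By the triple product identity it tends to $q^{j(j-1)/2}/(q)_\infty$. Since $g<p$, we can pass to the limit termwise. For $k=j+(s-1)/2$, the exponent $j(j-1)/2-gk^2/(2p)$ differs by a constant from $L(2k/p-s/p')^2/4$. So the limit is a power of $q$ times $K_L(r/p,s/p')$.

The last assertion of the lemma follows from \eqref{split}.
\end{proof}

\subsection{A difference of two quintuple products}
We compare two products one group of factors at a time, as is customary for partition inequalities; see for example \cite{BG}.

\begin{lem}\label{mixed}
Let $m\ge5$ be odd and $\al=(m-1)/(2m)$. Let $(2/3,\si;\al)$ be a configuration with $\si<\al$, and let $L$ be admissible. If $\si>\al-1/m$ or $m\le7$, then $S_L\ge0$.
\end{lem}

\begin{proof}
With $\beta=1-\al$ we have $S=K(1/3,\beta-\si)-K(1/3,\beta+\si)$. The numbers $(\beta\mp\si)/2$ have the same denominator $N=hm$, where $h\ge5$ is prime to $3m$. Write them as $A/N$ and $A'/N$, and put
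\[
\De=A'-A=N\si,\quad C=N-2A,\quad C'=N-2A',\quad E=\frac{(m+3)\De}{4m}.
\]
Then $m\mid\De$, $A+A'=h(m+1)/2$ and $2A-C'=2A'-C=h$. If $m\equiv3\pmod4$, then $\De$ is even. So $E$ is always an integer.

Admissibility makes $2LA/(3N)$ and $2LC/(3N)$ integers, and $A,C$ are coprime. So by \eqref{scale} we may take $L=3N/2$. Up to a power of $q$, the series $S$ then equals $(Q_{N,A}-q^EQ_{N,A'})/(q)_\infty$.

Write $F_A=(q^N;q^N)_\infty/Q_{N,A}=\prod_{j\in Y_A}(1-q^j)^{-1}$. The residues $\pm A,\pm2A,\pm A',\pm2A'$ modulo $N$ are distinct, because $A'\equiv A\pmod m$, $A'\equiv-A\pmod h$ and $h,m\ge5$. So $Y_A$ and $Y_{A'}$ are disjoint. Let $Z$ be the set of positive integers outside $Y_A\cup Y_{A'}\cup N\Z$, and let $\Pi=\prod_{j\in Z}(1-q^j)^{-1}$. Note that $h,m\in Z$. We must prove that $\Pi\,(F_{A'}-q^EF_A)\ge0$.

With $v=q^N$ we have $F_A=V_A\,H_1(q^A)\,H_2(q^{2A-N/2})$, where
\[
V_A=\frac1{(1-q^A)(1-q^{N-2A})},\quad H_1(z)=(-vz,-v/z;v)_\infty,\quad H_2(z)=\frac1{(v^{3/2}z,v^{3/2}/z;v)_\infty}.
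\]
Both $H_1$ and $H_2$ are sums of terms $z^d+z^{-d}$ with non-negative coefficients, and
\[
q^{dy}+q^{-dy}-q^{dx}-q^{-dx}=q^{-dy}(1-q^{d(y-x)})(1-q^{d(y+x)}).
\]
For $(x,y)=(A,A')$, and for $(x,y)=(2A-N/2,2A'-N/2)$, the number $y-x$ is a positive multiple of $m$ and $y+x$ is a positive multiple of $h$. So in both cases $\Pi\,(H_\nu(q^y)-H_\nu(q^x))\ge0$. By telescoping, it remains to prove that
\begin{equation}\label{V}
\Pi\,(V_{A'}-q^EV_A)\ge0.
\end{equation}

\emph{Case $\si>\al-1/m$.} Then $C'<A<A'<C$, and
\[
V_{A'}-q^EV_A=\Big(\frac1{1-q^{C'}}-\frac{q^E}{1-q^A}\Big)\frac1{1-q^C}+\frac1{1-q^{C'}}\Big(\frac1{1-q^{A'}}-\frac1{1-q^C}\Big).
\]
Each bracket becomes non-negative when divided by $1-q$. If $C'>1$, then $1\in Z$ and \eqref{V} follows. If $C'=1$, both summands are already non-negative.

\emph{Case $\si<\al-1/m$ and $m\in\{5,7\}$.} Now $A<C'$, so $A>h$ and $A$ is the least element of $Y_A\cup Y_{A'}$. We have $h\ge7$, since $h=5$ would force $m=7$, $14\mid\De$ and $\si\ge2/5$. Hence $1,\dots,7\in Z$. We also have $\De/3<E<\De/2$. The number $2h-A-E$ equals $h/2+\De/10$ for $m=5$ and $\De/7$ for $m=7$, so it is at least $2$.

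Write $[x,y)=q^x+\dots+q^{y-1}$. Since $2A+C=N$,
\[
(1-q^N)V_A=\sum_{l\ge0}q^{lC}+\sum_{l\ge1}q^{A+lC}+\sum_{l\ge1}q^{lA},
\]
and similarly for $A'$. Therefore
\begin{equation}\label{int}
\frac{1-q^N}{1-q}(V_{A'}-q^EV_A)=I_0+\sum_{l\ge1}(I_l+I'_l-J_{2l-1}-J_{2l}),
\end{equation}
where
\[
I_l=[lC',\,lC+E),\quad I'_l=[A'+lC',\,A+lC+E),\quad J_l=[lA+E,\,lA').
\]
These intervals have $2l\De+E$, $(2l-1)\De+E$ and $l\De-E$ terms respectively.

For $l\ge2$ we match each negative term with a positive term of lower degree.
\begin{itemize}
\item The first $\De-2E$ terms of $J_{2l}$ go to the first terms of $I_l$. The degree drops by $lh+E$.
\item The other terms of $J_{2l}$ go to $I'_l$. The degree drops by $lh-A-E$.
\item The terms of $J_{2l-1}$ go to the next terms of $I_l$. The degree drops by $lh-A+3E-\De$.
\end{itemize}
This uses $2l\De-3E$ terms of $I_l$, and all drops are at least $2$.

For $l=1$ we match $J_2$ with the part $[C'+E,C)$ of $I_1$, with drop $h$. This leaves $[C',C'+E)$ unused. Next, $J_1$ is a part of $[A+E,A+3E)$, and
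\begin{multline*}
I_0-[A+E,A+3E)+[C',C'+E)\\
=[0,E)\Big((1-q^{A+E})(1-q^{A+2E})+q^{C'}(1-q^{h+3E})\Big).
\end{multline*}

So \eqref{int} is a sum of terms $q^a$, $q^a(1-q^b)$ and $q^a(1-q^b)(1-q^c)$ with $b\ge2$ and $c\ge4$. Every $b\ge2$ is a sum of $2$'s and $3$'s, and adjoining these parts to a partition is injective. Hence $(1-q^b)/((1-q^2)(1-q^3))\ge0$. In the same way $(1-q^c)/\prod_{j=4}^7(1-q^j)\ge0$. This proves \eqref{V}.
\end{proof}

\subsection{Proof of Theorem \ref{event}}\label{pf event}
For a block of rank $0$ we use Lemma \ref{pos}. For a block of positive rank we show that the coefficient $s_T$ of $q^T$ in $S_L$ is strictly positive for all large $T$ in the relevant class modulo $1$. We use Wright's form of the circle method \cite{Wr}.

Apply Lemma \ref{pos} to a summand of \eqref{split}, after reducing its arguments to $(0,1)$. It shows that $2L$ is divisible by three pairwise coprime integers greater than $1$. So $L\ge15$. Put $b=\pi^2/6-\pi^2/L$, $\eta=\sqrt{b/T}$ and $q=e^{-z}$, where $\operatorname{Re}z=\eta$ and $y=\operatorname{Im}z$. Then $s_T=\frac1{2\pi}\int_{-\pi}^{\pi}S_L\,e^{Tz}\,dy$.

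For $|y|\le4\eta$ we have $1/(q)_\infty=\sqrt{z/2\pi}\,e^{\pi^2/(6z)}(1+O(\eta))$. Poisson summation in \eqref{S} then gives
\[
S_L=\lambda e^{b/z}(1+O(\eta)),\qquad \lambda=|a(X)|\sqrt{2/L}>0.
\]
For $4\eta\le|y|\le\pi$ the sum in \eqref{S} is $O(\eta^{-1/2})$, and
\[
\log\frac1{|(q)_\infty|}\le\log\frac1{(|q|)_\infty}-\frac{|q|}{1-|q|}+\frac{|q|}{|1-q|}\le\frac{\pi^2/6-3/4}\eta+O(1).
\]
This range is negligible because $\pi^2/15<3/4$. The saddle point $z=\eta$ gives
\[
s_T\sim\frac{\lambda\,b^{1/4}}{2\sqrt\pi\,T^{3/4}}\,e^{2\sqrt{bT}}.
\]
Together with Lemma \ref{conf}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}\label{pf main}
A reversed configuration has positive rank. By Section \ref{pf event}, its series has coefficients of both signs. So the condition of the theorem is necessary. For the converse we need three tests.

\begin{lem}\label{tests}
A configuration is reversed in each of the following cases.
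\begin{enumerate}
\item[(R1)] $k\in\{1,2\}$ and $\max(\rho,\si)+\al_2<\al_1$, where $\al_2=0$ if $k=1$.
\item[(R2)] $k=2$, one of $\rho,\si$ is less than $\min(\al_1,\al_2)$, and the other lies between $\max(\al_1,\al_2)$ and $\al_1+\al_2$.
\item[(R3)] $k=2$, and both $\rho$ and $\si$ lie between $\al_2$ and $\al_1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<x,y<1$ the series $K(x,y)$ begins with $q^{L(x-y)^2/4}$. Call $|x-y|$ its \emph{gap}. It suffices to write $S$ as a sum of such series with signs, and to find a negative summand whose gap is less than that of every positive summand. In each case a negative summand has gap $|w-w'|$ and all positive summands have gap at least $w+w'$, for some $w,w'>0$.

For (R1) the summands are $K(\rho,\al_1\pm\al_2+\si)$ and $-K(\rho,\al_1\pm\al_2-\si)$. Take $w=\al_1-\al_2-\rho$ and $w'=\si$.

For (R2) we may assume $\rho<\al_2<\al_1<\si$. The summands are $K(\rho,\si\pm(\al_1-\al_2))$, $-K(\rho,\al_1+\al_2-\si)$ and $K(\rho,\si+\al_1+\al_2)$. The last one is a negative summand if its second argument exceeds $1$. Take $w=\si-\al_1$ and $w'=\al_2-\rho$.

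For (R3) with $\al_2<\al_1$, the summands are $K(\rho\pm\al_2,\al_1+\si)$ and $-K(\rho\pm\al_2,\al_1-\si)$. Take $w=\al_1-\rho$ and $w'=\si-\al_2$.
\end{proof}

The \emph{family} of a block is the set of configurations given by parts (a) and (b) of Lemma \ref{conf}. Call it \emph{bad} if it has a reversed member. We show that a block of rank at most $2$ has $S\ge0$ unless its family is bad. We also show that if a block of rank at least $3$ exists, then some family is bad. These two facts prove the theorem.

Using the mirror map, we assume $\si\le1/2$ unless stated otherwise. Let $\al_\nu^*$ be the largest reduced fraction below $1/2$ with denominator $m_\nu$. It equals $1/2-1/(2m_\nu)$ for odd $m_\nu$, and $1/2-1/m_\nu$ for even $m_\nu$. If $R\ge4$, then for any choice of the $\al_\nu$ the family has a member with $\rho\le1/4$ and a member with $1-\rho\le1/4$: use $1/R$, or $2/R$ if the parity condition requires it. Boundary cases of the inequalities below are excluded by the coprimality of the denominators.

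\medskip
\emph{Step 1: rank $1$.} If $R=2$ or $\si>\al^*$, all members split. Suppose that $R\ge3$ and $\si<\al^*$. If $R\ge4$, the family is bad by (R1).

Let $R=3$. If $m=4$, all members split. Otherwise $\al^*>1/3$, and (R1) applies if $(1/3,\si;\al^*)$ is a member. If it is not a member, then $m$ is odd, and the family contains $(2/3,\si;\al^*)$ and $(1/3,\si;\al^*-1/m)$. If $\al^*-1/m>\max(1/3,\si)$, then (R1) applies to the second of these. If not, all members with $\al<\al^*$ split, and Lemma \ref{mixed} covers $(2/3,\si;\al^*)$.

\medskip
\emph{Step 2: rank $2$ and $R=2$.} Let $m_1<m_2$. If $\si>\al_1^*$, all members split. Otherwise $(1/2,\si;\al_1^*,\al_2^*)$ is reversed by (R2).

\medskip
\emph{Step 3: rank $2$, $R\ge3$ and $m_1,m_2\ne4$.} We claim that the family is bad.

First let $R=3$ and $\{m_1,m_2\}=\{5,7\}$. Dropping the condition $\si\le1/2$, we may assume that the family contains
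\[
(1/3,\si;3/7),\qquad(1/3,\si;2/5,3/7),\qquad(2/3,\si;2/5).
\]
By (R1), (R2) and the mirror image of (R1), these are reversed for $\si<3/7$, for $3/7<\si<29/35$ and for $\si>3/5$ respectively.

In the other cases, number the denominators so that $m_2$ is odd, and $m_1$ is even or greater than $m_2$. For any $\al_2$ there are members with $\rho\le1/3$ and with $1-\rho\le1/3$ in which $\al_1=\al_1^*$. The only exception is $R=3$ with $m_1$ odd. There $m_1\ge11$, and we may have to take $\al_1=\al_1^*-1/m_1$. In all cases $\al_1>1/3$.

If $\si\ge1/3$, take $1-\rho\le1/3$ and $\al_2=\al_2^*\ge1/3$. Then (R2) applies to the mirror image. If $\si<1/3$, take $\rho\le1/3$. Take $\al_2=0$ if $m_2$ is prime, and $\al_2=1/m_2$ otherwise. In the latter case either $m_2=9$ and $\al_1\ge5/11$, or $m_2\ge25$ and $\al_1\ge3/8$. So $\al_1-\al_2>1/3$, and (R1) applies.

\medskip
\emph{Step 4: members $(\rho,\si;1/4,\al)$, where $\al$ has denominator $m$.} Here $R$ is a power of $3$, $m\ge5$, and there is no parity condition. We claim that the family is bad if $R\ge9$. For $R=3$, $m\ge7$ and $\si<\al^*$, we claim that it has a reversed member with $\al=\al^*$. We treat the remaining cases along the way.

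Let $\si<1/4$. Then (R2) applies with $\al=\al^*$ and $\rho=(R+1)/(2R)$, unless $(R,m)=(3,5)$. For $(R,m)=(3,5)$ and $\si<1/5$, it applies with $\al=1/5$ and $\rho=1/3$. For $(R,m)=(3,5)$ and $1/5<\si<1/4$, the members with $\al=1/5$ split. For the other two, a comparison of the terms of \eqref{S} gives
\begin{align*}
S(\tfrac13,\si;\tfrac14,\tfrac25)&=K(\tfrac1{15},\tfrac14-\si)+K(\tfrac13,\si-\tfrac3{20})+K(\tfrac1{12},\si+\tfrac25)+K(\tfrac1{60},1-\si),\\
S(\tfrac23,\si;\tfrac14,\tfrac25)&=K(\tfrac{14}{15},\tfrac14-\si)+K(\tfrac23,\si-\tfrac3{20})+K(\tfrac1{12},\tfrac35-\si)+K(\tfrac1{60},\si).
\end{align*}
Both series are non-negative by Lemma \ref{pos}.

Let $\si>1/4$ and $R=3$. If $\si>\al^*$, all members split. Otherwise (R3) applies with $\rho=1/3$ and $\al=\al^*$.

Let $\si>1/4$ and $R\ge9$. If $\si>1/4+1/(2m)$, take $1-\rho=1/R$ and $\al=\al^*$, and apply (R2) to the mirror image. Otherwise $\si<\al^*$. Then (R3) applies with $\al=\al^*$ and $\rho=1/3+1/R$, unless $R=9$ and $m\le7$. In that last case (R2) applies with $\rho=1/9$ and $\al=1/m$.

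\medskip
\emph{Step 5: rank at least $3$.} We delete odd denominators by Lemma \ref{conf}(c). By Steps 3 and 4, only two kinds of families of rank $3$ remain. For odd $m_\nu$ put $\ga_\nu=1/(2m_\nu)$.

\smallskip
(i) \emph{$R=2$, and $m_1<m_2<m_3$ are odd.} Let $\si\ge1/3$, so that $\si>\ga_1+\ga_2$. Taking $\al_\nu=\al_\nu^*$ for all $\nu$, we get
\[
S=\sum_{x\in\{\ga_3,1-\ga_3\}}\ \sum_\pm\Big(K(x,\si\pm(\ga_1-\ga_2))-K(x,\si\pm(\ga_1+\ga_2))\Big).
\]
Put $w=\si-\ga_1-\ga_3>0$. One negative summand has gap $|w-\ga_2|$, and the positive ones have gap at least $w+\ga_2$. So this member is reversed.

Let $\si<1/3$. If some $m_\nu$ is prime, we delete it by Lemma \ref{conf}(b) and use Step 2. Otherwise $m_1\ge9$, $m_2\ge25$ and $m_3\ge49$, so $w=\si+\ga_1+\ga_2+1/m_3<1/2$. For the member $(1/2,\si;\al_1^*,\al_2^*,1/m_3)$, every $t$ in \eqref{S} is within $w$ of $1/2+\Z$. So $|t|$ is least for $t=1/2+\si-\al_1^*-\al_2^*+1/m_3=w-1/2$. This term has $\ep_0=-1$.

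\smallskip
(ii) \emph{$R=3$, and the members are $(\rho,\si;1/4,\al_1,\al_2)$ with $5\le m_1<m_2$.} Let $\si<\al_2^*$. By Step 4, the configuration $(\rho,\si;1/4,\al_2^*)$ is reversed for some $\rho\in\{1/3,2/3\}$. If $m_1$ is prime, it is a member of the family.

Otherwise $m_1\ge25$, and we adjoin $\al_1=1/m_1$. Let $t$ give the lowest term of $(\rho,\si;1/4,\al_2^*)$, and let $t'$ give any term with $\ep_0=1$. Then $\si$ cancels in $(t+t')/2$, and this number is within $\ga_2$ of $\rho+\frac14\Z$. Hence
\[
(|t|+|t'|)/2\ge1/12-\ga_2>\al_1.
\]
Together with $|t|<|t'|$, this gives $\big||t|-\al_1\big|<|t'|-\al_1$. So the new configuration is still reversed.

Finally let $\si>\al_2^*$. After the mirror map we have $1/2<\si<1/2+\ga_2$. Take $\rho=1/3$ and $\al_2=\al_2^*$, and take $\al_1\in(1/12,1/4)$ of the form $2^j/m_1$. Write $S=\sum K(1/3\pm1/4\pm\al_1,\,y_\pm)$, where $y_\pm=\si\pm\al_2$. We have $0<y_-<1/m_2<\al_1$ and $5/6<y_+<1$. One negative summand has gap $|\al_1-1/12-y_-|$. The least gap of a positive summand is
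\[
\al_1+1/12-y_-\qquad\text{or}\qquad y_+-7/12-\al_1.
\]
The first exceeds the negative gap because $\al_1>y_-$. The second exceeds it because $\si>\al_1+1/4$ and $\al_2>1/3$. So this member is reversed. \qed

\subsection{Proof of Theorem \ref{triple}}\label{pf triple}
Here $R=2n_2$, and all free primes are odd. If $\omega\le1$, every block has rank $0$, or has rank $1$ and $R=2$. So it splits. If $\omega\ge3$, then by \eqref{local} there is a block of rank at least $3$, or a block of rank $2$ with $R\ge4$. Steps 5 and 3 then give a reversed block.

Let $\omega=2$. A block splits if some free prime factor of $n$ is not active for it. By \eqref{local}, each of the other blocks has $P=4Mn/u$, where $u$ is a product of free primes, and its $m_\nu$ are the powers of the free primes in $n/u^2$. All $u$ for which these powers exceed $1$ occur. By Step 1 for even $n$ and Step 2 for odd $n$, all members of the family of such a block split if
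\[
\|\si\|>\frac12-\frac1{2\min_\nu m_\nu},
\]
and the family is bad otherwise.

Suppose that a prime $\ell$ divides both $n$ and $M$. Changing $x_0$ by multiples of $P/\ell$ shifts $\si'$ by multiples of $2/\ell$. So $\|\si\|\le1/6$ occurs, and $\phi$ is not coherent.

Suppose that $\gcd(n,M)=1$. We have $(n/u)(2x_0/P)=x_0/(2M)\equiv1/2-i/M\pmod1$. Taking the components at the primes dividing $M$ gives $\|\si\|=\|u\iota/M\|$. Since $\min_\nu m_\nu=\mu(n/u^2)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{quint}}\label{pf quint}
In case (1), by \eqref{local} some block has two odd denominators $m_\nu$. Steps 3 and 5 give a reversed block.

In case (2), the blocks of positive rank have rank $1$ and $P=6Mn$. For $t=2x/P$ we have $nt\equiv\pm1/3-2i/M\pmod2$. So their series are $\pm S(1/3,\si;2b/n)$, where $\si=2\iota/M$ and $0<b<n/2$. For $b<n/4$ the configuration is $(1/3,\si;2b/n)$. For $b>n/4$ it is the mirror image of $(1/3,1-\si;1-2b/n)$. By Step 1, coherence fails if and only if (R1) applies to one of these. This means that for some $b$
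\[
\max(1/3,\si)<2b/n<1/2\qquad\text{or}\qquad1/2<2b/n<\min(2/3,\si),
\]
that is, $b/n$ lies in $(1/6,1/3)$ and between $\iota/M$ and $1/4$. \qed

\begin{thebibliography}{Wr}

\bibitem[A]{A} G.~E.~Andrews, \emph{On a conjecture of Peter Borwein}, J. Symbolic Comput. {\bf 20} (1995), 487--501.

\bibitem[AB]{AB} G.~E.~Andrews, R.~J.~Baxter, D.~M.~Bressoud, W.~H.~Burge, P.~J.~Forrester, G.~Viennot, \emph{Partitions with prescribed hook differences}, European J. Combin. {\bf 8} (1987), 341--350.

\bibitem[BG]{BG} A.~Berkovich, K.~Grizzell, \emph{On the class of dominant and subordinate products}, arXiv:1303.2362.

\bibitem[H]{H} Z.~Huang, T.~Huber, J.~McLaughlin, P.~Wang, Y.~Xu, D.~Ye, \emph{Sign-patterns of certain infinite products}, arXiv:2507.16644.

\bibitem[M]{M} E.~Mukhin, \emph{Factorization of alternating sums of Virasoro characters}, arXiv:math/0601181.

\bibitem[RC]{RC} A.~Rocha-Caridi, \emph{Vacuum vector representations of the Virasoro algebra}, in: Vertex Operators in Mathematics and Physics, MSRI Publ. {\bf 3}, Springer, 1985, 451--473.

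\bibitem[W]{W} L.~Wang, \emph{Sign changes of coefficients of powers of the infinite Borwein product}, arXiv:2108.03932.

\bibitem[Wr]{Wr} E.~M.~Wright, \emph{Stacks (II)}, Quart. J. Math. Oxford {\bf 22} (1971), 107--116.

\end{thebibliography}

\end{document}
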